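\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate,cite,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{\bf The critical charge of a liquid drop with discrete charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of Muratov, Novaga and Zaleski in which a drop of unit radius contains $N$ point charges, each surrounded by a solvation sphere of radius $\eps$. For every value of the material parameter $\gamma>0$, we show that the largest number of charges for which an energy minimizer exists is $N_*+\frac32\kappa\sqrt{N_*}+o(\sqrt{N_*})$ as $\eps\to0$. Here $N_*=\mu(\gamma)/(\gamma\eps)$, $\mu(\gamma)$ is the least energy per charge of a free cluster, and $\kappa$ is the second order coefficient in the Thomson problem, whose existence we also prove. Minimizers exist for all $N\le N_*+\frac18\sqrt{N_*}$. We have $\mu(\gamma)=4\pi$ for $\gamma\ge3.8$, whereas for $\gamma\le2.6$ it is cheaper to evaporate charges in clusters. Previously the threshold was known up to unspecified constant factors, for large $\gamma$ and $N\ll\eps^{-2}$. We also exclude minimizers beyond the Rayleigh charge for all parameter values, and describe the shape and energy of the minimizers whenever they exist.
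\end{abstract}

\tableofcontents

\section{Introduction}

Variational problems in which surface tension competes with Coulomb repulsion typically lose their minimizers when the charge becomes large, and a basic question is where this happens \cite{cmt}. For Gamow's model of the nucleus, an explicit non-existence bound was given by Frank, Killip and Nam \cite{fkn}, and the exact threshold was found recently by Chodosh and Gianocca \cite{cg}. For a conducting drop, the classical answer is the charge at which the ball becomes linearly unstable, computed by Rayleigh \cite{rayleigh}. However, Rayleigh's energy has no minimizer for any nonzero charge, because arbitrarily small droplets can carry the charge away at negligible cost \cite{gnr,mn}.

Muratov, Novaga and Zaleski \cite{mnz} removed this degeneracy by treating the charges as solvated ions, as in the physical theory of ion evaporation \cite{it}. Their model involves the number of charges $N$, the ratio $\eps$ of the solvation radius to the radius of the drop, and a material parameter $\gamma$. For $\gamma$ above an unspecified constant and $\eps$ small, they proved that minimizers exist if $N<c/(\gamma\eps)$ and do not exist if $C/(\gamma\eps)<N<\delta_0\eps^{-2}$ \cite[Theorems 3.3 and 3.4]{mnz}. They found the sharp constant for $N=2$, and left open the regime $N\gtrsim\eps^{-2}$. We are not aware of later improvements of these results.

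In this paper we determine the first two terms of the critical charge, for every $\gamma>0$ and with no a priori restriction on $N$. The leading term is set by the cheapest way of evaporating charge. The second term is set by the correlations between the charges on the surface, that is, by the Thomson problem of minimizing the Coulomb energy of $N$ points on a sphere.

The paper is organized as follows. Section \ref{s:model} recalls the model, and section \ref{s:main} states the results. In section \ref{s:ray} we prove non-existence beyond the Rayleigh charge and study the cost of evaporation. Section \ref{s:thomson} is devoted to the Thomson problem. In section \ref{s:many} we analyze the minimizers and prove the existence results.

\section{Model}\label{s:model}

Let $\omega=\frac{4\pi}3$. Following \cite{mnz}, we denote by $\mathcal A_{\eps,N}$ the class of pairs $(\Om,X)$, where $\Om\subset\R^3$ has finite perimeter $P(\Om)$ and volume $\omega$, and $X=\{x_1,\dots,x_N\}$ is such that the open balls $B_\eps(x_i)$ are disjoint and contained in $\Om$. Inclusions between sets are understood up to null sets. The energy is
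\[
E_\eps(\Om,X)=P(\Om)+\gamma\eps^3V(X),\qquad V(X)=\sum_{i<j}\frac1{|x_i-x_j|}.
\]
The estimates in \cite[Section 2]{mnz} give $\gamma\approx5$ for ethanol and $\gamma\sim10^6$ for liquid helium. In these units the Rayleigh charge corresponds to $\gamma\eps^3N^2=16\pi$.

In the proofs we take the solvation radius as the unit of length and write $R=1/\eps$. A \emph{configuration} is a pair $(\Om,X)$, with $\Om$ of finite volume and perimeter and $X$ finite, such that the balls $B_1(x)$, $x\in X$, are disjoint and contained in $\Om$. Their union is denoted by $\cB$. We set
\[
E(\Om,X)=P(\Om)+\gamma V(X)=\eps^{-2}E_\eps(\eps\Om,\eps X),
\]
and let $I(R,N)$ be the infimum of $E$ over configurations with volume $\omega R^3$ and $N$ charges. A \emph{minimizer} is a configuration attaining this infimum for its own volume and number of charges. The only result of \cite{mnz} that we use is the following.

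\begin{theorem}[{\cite[Theorem 3.2]{mnz}}]\label{t:gen}
If $1\le N\le R^3$, there are finitely many minimizers $(\Om_j,X_j)$ of positive volume, possibly with some $X_j$ empty, whose volumes add up to $\omega R^3$, whose numbers of charges add up to $N$, and whose energies add up to $I(R,N)$.
\end{theorem}

Such a family is called a generalized minimizer, and its members are its components. Our results involve two auxiliary problems. The first defines the \emph{evaporation energy} $\mu$:
\[
e_k=\inf\{E(\Om,X):\ \#X=k\},\qquad \mu=\mu(\gamma)=\inf_{k\ge1}\frac{e_k}k,
\]
where the volume is free. The second is the Thomson problem
\[
T_n=\min\{V(X):\ X\subset\overline B_1,\ \#X=n\},\qquad T_0=T_1=0.
\]
Here $B_r=B_r(0)$. For $n\ge2$ the optimal points lie on $S=\partial B_1$. We write $\sigma$ for the uniform probability measure on $S$, and $\hat x=x/|x|$.

\section{Main results}\label{s:main}

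Our first result holds for all parameter values. It confirms the expectation of \cite{mnz} that there are no minimizers in the Coulomb dominated regime, and does so with Rayleigh's constant.

\begin{theorem}\label{t:ray}
Let $\eps,\gamma>0$. If $\gamma\eps^3N(N-1)>16\pi$, then $E_\eps$ has no minimizer in $\mathcal A_{\eps,N}$.
\end{theorem}

For small $\eps$ the actual threshold is much lower. To state it, we first describe the evaporation energy.

\begin{proposition}\label{p:mu}
There is $\gamma_c\in(2.6,3.8)$ such that $\mu(\gamma)=4\pi$ for $\gamma\ge\gamma_c$ and $\mu(\gamma)<4\pi$ for $\gamma<\gamma_c$. Moreover, with universal constants $c,C>0$, we have $c\gamma^{1/3}\le\mu(\gamma)\le C\gamma^{1/3}$ for $\gamma\le1$, and for every $\gamma>0$ we have $\mu=e_k/k$ for some $k\le C\max\{1,\gamma^{-2}\}$.
\end{proposition}

The main result of the paper is the following.

\begin{theorem}\label{t:main}
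The limit $\kappa=\lim_{n\to\infty}n^{-3/2}(\frac12n^2-T_n)$ exists and is positive. For every $\gamma_*>0$ there are $\eps_0,C>0$ such that, if $\gamma\ge\gamma_*$, $\eps\max\{1,\gamma\}<\eps_0$ and
\[
N_*=\frac{\mu(\gamma)}{\gamma\eps},
\]
then the following holds.
\begin{enumerate}[(i)]
\item $E_\eps$ has a minimizer in $\mathcal A_{\eps,N}$ for every $1\le N\le N_*+\frac18\sqrt{N_*}$.
\item The largest $N=N_c$ for which $E_\eps$ has a minimizer in $\mathcal A_{\eps,N}$ satisfies
\[
\Big|N_c-N_*-\frac32\kappa\sqrt{N_*}\Big|\le CN_*^{3/8}\log^3N_*.
\]
\end{enumerate}
\end{theorem}

Thus the threshold is asymptotic to $4\pi/(\gamma\eps)$ for all $\gamma\ge3.8$, which covers both liquids mentioned above. For small $\gamma$ it is of order $\gamma^{-2/3}\eps^{-1}$, so the scaling $1/(\gamma\eps)$ found in \cite{mnz} does not extend uniformly to small $\gamma$.

We next describe the minimizers. The following theorem quantifies \cite[Theorem 3.5]{mnz} and extends it to the whole range of existence.

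\begin{theorem}\label{t:shape}
For every $\gamma_*>0$ there are $\eps_0,C>0$ such that, if $\gamma\ge\gamma_*$, $\eps<\eps_0$ and $N\ge2$, then every minimizer $(\Om,X)\in\mathcal A_{\eps,N}$ of $E_\eps$ satisfies, after a translation,
\[
B_{1-\delta}\subset\Om\subset B_{1+\delta},\qquad\big||x_i|-(1-\eps)\big|\le\delta,\qquad|x_i-x_j|\ge\frac1{4\sqrt N}\quad(i\ne j),
\]
with $\delta=C\eps^{3/2}\log^2\eps$. The $1$-Wasserstein distance between $\frac1N\sum_i\delta_{x_i}$ and $\sigma$ is at most $CN^{-1/2}\log N$, and
\[
0\le4\pi+\frac{\gamma\eps^3T_N}{1-\eps}-E_\eps(\Om,X)\le C\eps^3\log^2\eps.
\]
\end{theorem}

The energy estimate is precise enough to reduce the existence problem to the Thomson problem, for each individual $N$.

\begin{theorem}\label{t:crit}
For every $\gamma_*>0$ there are $\eps_0,C>0$ such that the following holds for $\gamma\ge\gamma_*$, $\eps<\eps_0$ and $N\ge2$. Let
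\[
\Theta=\gamma\eps\max_{1\le k\le N}\frac{T_N-T_{N-k}}{e_k}.
\]
Then $E_\eps$ has a minimizer in $\mathcal A_{\eps,N}$ if $\Theta\le1-C\eps\log^2\eps$, and has none if $\Theta\ge1+C\eps\log^2\eps$.
\end{theorem}

For $\gamma\ge\gamma_c$ we have $e_k=4\pi k$. Hence, for fixed $N$ and $\eps\to0$, existence is lost at $\gamma\eps=4\pi/\Delta_N$, where $\Delta_N=\max_k(T_N-T_{N-k})/k$. For $N=2$ this is the value $8\pi$ of \cite[Theorem 3.6]{mnz}, and for $N=3$ it is $4\pi/(\sqrt3-\frac12)$.

Apart from the exact value of $\gamma_c$, two questions remain open, and both concern the Thomson problem. First, we do not prove that a minimizer exists for \emph{every} $N\le N_c$. If this held for all $\gamma\ge\gamma_c$ and all small $\eps$, the sequence $T_n$ would be convex. Indeed, at the first failure of convexity we would have $\Delta_{N+1}<\Delta_N$, and Theorem \ref{t:crit} would give parameters with a minimizer for $N+1$ charges but none for $N$. We do not know whether $T_n$ is convex. Second, we do not compute $\kappa$. The value conjectured by Kuijlaars and Saff \cite{ks} is $0.5530\ldots$, which gives $\frac32\kappa\approx0.83$. It comes from the triangular lattice, whose optimality in the plane was recently announced in \cite{oai}. We do not use that result.

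\subsection{Structure of the proof}

Theorem \ref{t:ray} follows from the slicing argument of \cite{fkn}, with the cuts bent around the solvation spheres. A localized version of it, combined with the strong isoperimetric inequality of Fusco and Julin \cite{fj} and with cutting arguments of the kind used in \cite{mnz}, traps the boundary of a minimizer in a thin annulus (Lemma \ref{l:loc}). The charges are then separated by the maximum principle argument of Dahlberg \cite{dahlberg}; see \cite{bkms} for related results. They are so evenly spread that deforming the ball gains almost no Coulomb energy (Lemma \ref{l:height}). This gives Theorems \ref{t:shape} and \ref{t:crit}.

Theorem \ref{t:main} then requires the increments of $T_n$ to second order, and these do not follow from an expansion of $T_n$ itself. We obtain them in Proposition \ref{p:thomson} by inserting or removing a thin ring of charges and averaging over rotations. The second order estimate for the resulting deformation is in the spirit of the transport method of Lebl\'e and Serfaty \cite{ls}. The existence of $\kappa$ is a by-product. The order $n^{3/2}$ is due to Wagner \cite{w1,w2}, and analogous limits are known for the logarithmic energy on the sphere \cite{bs} and for confined Riesz gases in Euclidean space \cite{ps}.

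\section{Non-existence beyond the Rayleigh charge}\label{s:ray}

\subsection{Preliminaries}

We use standard facts on sets of finite perimeter from \cite{maggi}, and write $\nu$ for the outer normal on the reduced boundary $\partial^*\Om$. If finitely many configurations have total volume $\omega R^3$ and $N$ charges in total, then
\begin{equation}\label{sub}
I(R,N)\le\sum_jE(\Om_j,X_j).
\end{equation}
To see this, intersect each $\Om_j$ with a large ball, put the lost volume in a small separate ball, and move all the pieces far apart. In the same way $e_{k+l}\le e_k+e_l$, so that $4\pi\le e_k\le4\pi k$. Evaporating all the charges gives
\begin{equation}\label{evap}
I(R,N)\le4\pi R^2+4\pi N\qquad(N\le R^3).
\end{equation}

\begin{lemma}\label{l:op}
Let $(\Om,X)$ be a configuration.
\begin{enumerate}[(i)]
\item For every set $A$ of finite perimeter, $P(A\cup\cB)\le P(A)+3|\cB\setminus A|$.
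\item A dilation increases the volume by any $w\ge0$ while increasing the energy by at most $\frac23P(\Om)w/|\Om|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit ball $B$ we have $P(B)=3|B|$, and $P(A\cap B)\ge3|A\cap B|$ by the isoperimetric inequality. Since $P(A\cup B)+P(A\cap B)\le P(A)+P(B)$, adding the balls one at a time gives (i). The dilation in (ii) decreases $V$ and multiplies $P$ by $(1+w/|\Om|)^{2/3}$.
\end{proof}

\begin{lemma}\label{l:cut}
If $(\Om,X)$ is a minimizer and $f:\R^3\to\R$ is Lipschitz, then
\[
\gamma\sum_{i<j}\frac{|f(x_i)-f(x_j)|}{|x_i-x_j|}\le2\int_{\Om\setminus\cB}|\nabla f|\,dx+2\sum_i\int_{\partial B_1(x_i)}|f-f(x_i)|\,d\cH^2.
\]
\end{lemma}

\begin{proof}
Let $\tilde f=f(x_i)$ on $B_1(x_i)$ and $\tilde f=f$ outside $\cB$. For a.e.\ $s$, the set $G_s=\{\tilde f>s\}$ has locally finite perimeter and splits $(\Om,X)$ into two configurations. By \cite[Theorem 16.3]{maggi}, their perimeters add up to $P(\Om)+2\cH^2(\Om^{(1)}\cap\partial^*G_s)$, where $\Om^{(1)}$ is the set of points of density one. Hence \eqref{sub} gives
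\[
\gamma\sum_{f(x_i)\le s<f(x_j)}\frac1{|x_i-x_j|}\le2\cH^2(\Om^{(1)}\cap\partial^*G_s).
\]
Integrate in $s$ and use the coarea formula for $\tilde f\in BV_{loc}(\R^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ray}]
Apply Lemma \ref{l:cut} to $f(x)=p\cdot x$ and average over $p\in S$. The mean of $|p\cdot y|$ is $|y|/2$, so
\[
\tfrac14\gamma N(N-1)\le2\omega(R^3-N)+4\pi N=2\omega R^3+\omega N.
\]
Since $N\le R^3$, every minimizer satisfies
\begin{equation}\label{ray}
\gamma N(N-1)\le16\pi R^3.
\end{equation}
This is the claim.
\end{proof}

\subsection{The evaporation energy}

\begin{proof}[Proof of Proposition \ref{p:mu}]
By Theorem \ref{t:gen}, $\mu$ is the infimum of $E/k$ over minimizers with $k\ge1$ charges, and we may assume that $E\le5\pi k$. If such a minimizer has volume $\omega r^3$, then $4\pi r^2\le E\le5\pi k$, and \eqref{ray} gives $\gamma k(k-1)\le Ck^{3/2}$. Thus $k\le C\max\{1,\gamma^{-2}\}$, which proves the last assertion.

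If $k\ge2$, then $k\le r^3$ and $k\le C\gamma^{-1/2}r^{3/2}$ by \eqref{ray}. Therefore $k\le C\gamma^{-1/3}r^2\le C\gamma^{-1/3}E$. As $e_1=4\pi$, this gives $\mu\ge c\gamma^{1/3}$ for $\gamma\le1$. Conversely, a cube of side $2n$ holding $n^3$ charges has energy at most $24n^2+C\gamma n^5$, and we take $n=\lceil\gamma^{-1/3}\rceil$.

The function $\mu\le4\pi$ is concave and nondecreasing, so it remains to bound $\gamma_c$. Take the vertices of a regular tetrahedron of edge $2$, and let $\Om$ be the $1$-neighborhood of the solid tetrahedron. Steiner's formula gives
\[
E=4\sqrt3+12(\pi-\arccos\tfrac13)+4\pi+3\gamma.
\]
This is less than $16\pi$ for $\gamma<4\arccos\frac13-4/\sqrt3=2.614\ldots$

For the upper bound, take any configuration with $k$ charges, and let $\pi_p$ be the orthogonal projection along $p\in S$. Almost every line parallel to $p$ which meets $\cB$ crosses $\partial^*\Om$ at least twice. Hence $\int_{\partial^*\Om}|\nu\cdot p|\ge2\cH^2(\pi_p\cB)$. Two unit discs at distance $s$ overlap in area $A(s)=\int_s^2\sqrt{4-\tau^2}\,d\tau$ if $s\le2$, and $A(s)=0$ otherwise. Averaging over $p$, we get
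\[
P(\Om)\ge4\pi k-4\sum_{i<j}\int_SA(|\pi_p(x_i-x_j)|)\,d\sigma(p).
\]
For $d=|x_i-x_j|\ge2$, the integral equals
\[
\frac1d\int_0^2\frac{A(s)s\,ds}{\sqrt{d^2-s^2}}\le\frac1d\int_0^2\frac{A(s)s\,ds}{\sqrt{4-s^2}}=\frac1d\Big(2\pi-\frac{16}3\Big).
\]
Thus $E\ge4\pi k$ as soon as $\gamma\ge8\pi-\frac{64}3=3.799\ldots$
\end{proof}

\section{Point charges on a sphere}\label{s:thomson}

\subsection{Potential estimates}

For a finite set $Z$ we write $U_Z(y)=\sum_{z\in Z}|y-z|^{-1}$.

\begin{lemma}\label{l:pot}
Let $\#Z=n\ge1$, $\rho>0$ and $\lambda=\min_{\overline B_\rho}U_Z$. Then $\lambda\le n/\rho$, and $U_Z>\lambda$ in $B_\rho$. If $U_Z(y)\le\lambda$ and $|y|\le\rho(1+n^{-1/2})$, then $\operatorname{dist}(y,Z)\ge\rho/(3\sqrt n)$.
\end{lemma}

\begin{proof}
The mean of $|\cdot-z|^{-1}$ over any sphere of radius $s$ is at most $1/s$, so $\lambda\le n/\rho$. The minimum principle gives $U_Z>\lambda$ in $B_\rho$ and $U_Z(x)\ge\lambda\rho/|x|$ outside $B_\rho$. Let $z\in Z$ and $s=\rho/\sqrt n$. Averaging the superharmonic function $U_Z-|\cdot-z|^{-1}$ over $\partial B_s(y)$ gives
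\[
\lambda-\frac1{|y-z|}\ge\frac{\lambda\rho}{\rho+2s}-\frac1s.
\]
Hence $|y-z|^{-1}\le2ns/\rho^2+1/s=3\sqrt n/\rho$.
\end{proof}

In particular, for $n\ge2$ the points of a minimizer of $T_n$ lie on $S$ and are $1/(3\sqrt n)$-separated. We also get $T_{n+1}\le T_n+n$, so that $\frac14n(n-1)\le T_n\le\frac12n(n-1)$. The next lemma is an explicit form of estimates going back to \cite{w1}.

\begin{lemma}\label{l:inc}
With a universal constant $C$, for all $n\ge1$,
\[
n-\sqrt{2n}\le\frac{2T_n}n\le T_n-T_{n-1}\le n-\frac9{64}\sqrt n+C.
\]
\end{lemma}

\begin{proof}
Let $Z=\{\xi_1,\dots,\xi_n\}\subset S$ be optimal. Removing the point with the largest potential gives the middle inequality. For $b>0$, define $r\in(0,1)$ by $\sqrt r=\sqrt{1+b^2/4}-b/2$. For $\xi,\eta\in S$,
\[
(|\xi-\eta|^2+b^2)^{-1/2}=\frac{\sqrt r}{|r\xi-\eta|}=\sqrt r\sum_{l\ge0}r^lP_l(\xi\cdot\eta),
\]
and the Legendre polynomials $P_l$ are positive definite kernels. Summing over all pairs gives $2T_n+n/b\ge\sqrt r\,n^2\ge(1-b/2)n^2$. The choice $b=\sqrt{2/n}$ proves the first inequality.

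Let $\lambda=\min_{\overline B_1}U_Z\le n$, so that $T_{n+1}-T_n\le\lambda$. The same identity shows that
\[
\sqrt r\,\big(U_Z(r\xi)-\lambda\big)\ge(1-\sqrt r)\lambda-\frac{b^2}2\sum_j|\xi-\xi_j|^{-3}.
\]
The left-hand side is nonnegative, with mean $\sqrt r(n-\lambda)$. Integrate over the set where $\operatorname{dist}(\xi,Z)\ge n^{-1/2}$. This set has $\sigma$-measure at least $\frac34$, and the integral of each $|\xi-\xi_j|^{-3}$ over it is at most $\frac12\sqrt n$. We obtain $n-\lambda\ge\frac34(1-\sqrt r)\lambda-\frac14b^2n^{3/2}$. With $b=\frac34n^{-1/2}$, this gives $n-\lambda\ge\frac9{64}\sqrt n-C$.
\end{proof}

If $\xi_1,\dots,\xi_n\in S$ are $1/(5\sqrt n)$-separated and $n\ge2$, counting points in annuli gives
\begin{equation}\label{sums}
\sum_{j\ne i}|\xi_i-\xi_j|^{-2}\le Cn\log n,\qquad\sum_{j\ne i}|\xi_i-\xi_j|^{-3}\le Cn^{3/2}.
\end{equation}
For $0<a\le1/(20\sqrt n)$, let $g_1,\dots,g_n$ be rotated copies of one smooth, axially symmetric probability density with respect to $\sigma$, such that $g_i\le Ca^{-2}$ and $g_i$ is supported in $B_a(\xi_i)$. Define $g$ and $\psi$ on $S$ by
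\begin{equation}\label{psi}
\Delta_S\psi=g=\sum_ig_i-n.
\end{equation}

\begin{lemma}\label{l:H}
Let $n\ge2$ and let $Z=\{\xi_1,\dots,\xi_n\}\subset S$ be $1/(5\sqrt n)$-separated. Assume that $U_{Z\setminus\{\xi_i\}}(\xi_i)\le n+A\sqrt n$ for all $i$, and that $U_Z\ge n-A\sqrt n$ on $S$. Then, with $C$ depending only on $A$,
\[
\|\nabla\psi\|_{L^2(\sigma)}\le C\sqrt n\log(1/a),\qquad\|\nabla\psi\|_\infty\le C(n+1/a).
\]
The assumptions hold with $A=\sqrt2$ for the minimizers of $T_n$.
\end{lemma}

\begin{proof}
Let $s=1/(10\sqrt n)$. By \eqref{sums}, on $\overline B_s(\xi_i)$ we have $U_Z(y)\le|y-\xi_i|^{-1}+n+C\sqrt n\log n$. By the maximum principle, $U_Z\le n+C\sqrt n\log n$ outside these balls. The potential $U_g(x)=\int g(y)|x-y|^{-1}d\sigma(y)$ is the spherical convolution of $U_Z-n$ with the profile of the $g_i$. Hence on $S$
\[
|U_g(x)|\le C\sqrt n\log n+C\sum_i\frac{\chi_{B_{2s}(\xi_i)}(x)}{a+|x-\xi_i|},
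\]
where the balls have bounded overlap. It follows that $\|U_g\|_2\le C\sqrt n\log(1/a)$. On spherical harmonics of degree $l$, the map $g\mapsto U_g$ is multiplication by $1/(2l+1)$, and $-\Delta_S$ is multiplication by $l(l+1)$. So $\|\nabla\psi\|_2\le C\|U_g\|_2$.

The gradient of the Green function of $S$ is bounded by $C/|x-y|$, and $|g|\le g+2n$. So $|\nabla\psi|\le C(U_g+2n)\le C(n+1/a)$.

For a minimizer of $T_n$, we have $U_{Z\setminus\{\xi_i\}}(\xi_i)=\min_SU_{Z\setminus\{\xi_i\}}\le n-1$. Thus $U_Z\ge\max_iU_{Z\setminus\{\xi_i\}}(\xi_i)\ge2T_n/n$ on $S$, and Lemma \ref{l:inc} applies.
\end{proof}

\subsection{Adding and removing many charges}

\begin{proposition}\label{p:thomson}
There is $\kappa>0$ such that $T_n=\frac12n^2-\kappa n^{3/2}+O(n^{11/8}\log^3n)$ and, uniformly for integers $|k|\le n^{3/8}$,
\begin{equation}\label{incr}
T_{n+k}-T_n=k\Big(n-\frac32\kappa\sqrt n\Big)+O(n^{3/4}\log^3n).
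\end{equation}
\end{proposition}

\begin{proof}
Let $w_n=\frac12n^2-T_n$. By Lemma \ref{l:inc},
\begin{equation}\label{wlip}
\tfrac9{64}\sqrt n-C\le w_n-w_{n-1}\le C\sqrt n.
\end{equation}
Write $\mathcal R_n=n^{3/4}\log^3n$. We will show that for $n$ large and $|k|\le2n^{3/8}$,
\begin{equation}\label{goal}
w_{n+k}\ge\Big(1+\frac{3k}{2n}\Big)w_n-C\mathcal R_n.
\end{equation}
This suffices. Indeed, let $\kappa_n=w_nn^{-3/2}$. Applying \eqref{goal} from $n$ to $n+k$ and back, we get $|\kappa_{n+k}-\kappa_n|\le Cn^{-3/4}\log^3n$ for $|k|\le n^{3/8}$. Passing from $n$ to any $m\in[n,2n]$ takes $O(n^{5/8})$ such steps. Summing dyadically gives $\kappa_n=\kappa+O(n^{-1/8}\log^3n)$ for some $\kappa$, which is positive by \eqref{wlip}. The two estimates on $\kappa_n$ yield \eqref{incr}.

\emph{Step 1: an averaged energy.} Let $\{\xi_i\}$ minimize $T_n$, and define $g_i$, $g$, $\psi$ by \eqref{psi} with $a=n^{-4}$. Let $\eta_i$ be independent points with laws $g_i\sigma$, let $Q$ be an independent uniformly distributed rotation, and set $\zeta_i=Q\eta_i$. For a kernel with $|K(x,y)|\le C/|x-y|$, define
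\[
\cF[K]=\EE\sum_{i\ne j}K(\zeta_i,\zeta_j)-n^2\iint K\,d\sigma\,d\sigma.
\]
This is linear in $K$, and depends only on the averages of $K$ over the pairs $(x,y)$ at each given distance. Let $F(z)=1/|z|$ and $K_0(x,y)=F(x-y)$. Then $\cF[K_0]=-2w_n+O(1)$.

Put $\delta=n^{-1/2}$ and $d=|x-y|$. Let each of $A,A'$ be $S$, a cap with boundary of length at most $Cn^{-1/4}$, or the complement of such a cap. We write $K^{A,A'}$ for $\chi_A(x)\chi_{A'}(y)K(x,y)$. Suppose that on $A\times A'$
\begin{equation}\label{kb}
|\nabla_x^p\nabla_y^qK|\le m(x,y)\,d^{-1-p-q}\quad\text{for }p,q\in\{0,1\},\qquad m\le C.
\end{equation}
We claim that
\begin{equation}\label{kest}
|\cF[K^{A,A'}]|\le Cn\log^2n\iint_{A\times A'}\frac{m\,d\sigma\,d\sigma}{d(d+\delta)^2}+C\mathcal R_n.
\end{equation}
Let $\phi$ be a smooth cutoff at scale $\delta$, equal to $0$ for $d\le\delta/10$ and to $1$ for $d\ge\delta/5$. Write $g^Q=g\circ Q^{-1}$ and $\psi^Q=\psi\circ Q^{-1}$. Since the $\xi_i$ are $\delta/3$-separated and $\EE g^Q=0$,
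\[
\cF[K^{A,A'}]=\EE\iint_{A\times A'}\phi K\,g^Q(x)g^Q(y)\,d\sigma\,d\sigma-n^2\iint_{A\times A'}(1-\phi)K\,d\sigma\,d\sigma.
\]
The last term is bounded by the first term on the right of \eqref{kest}. In the other one, insert $g^Q=\Delta_S\psi^Q$ and integrate by parts once in each variable. By the Cauchy--Schwarz inequality and Lemma \ref{l:H},
\[
\EE\,|\nabla\psi^Q(x)||\nabla\psi^Q(y)|\le\|\nabla\psi\|_2^2\le Cn\log^2n\qquad\text{for all }x,y.
\]
The bulk term is therefore bounded as claimed. The boundary terms involve the integrals of $(d+\delta)^{-2}$ over $\partial A\times A'$ and $A\times\partial A'$, and of $(d+\delta)^{-1}$ over $\partial A\times\partial A'$. Each of these is $O(n^{-1/4}\log n)$, which proves \eqref{kest}.

\emph{Step 2: three applications.} For a map $\Phi$, let $K_\Phi(x,y)=F(\Phi(x)-\Phi(y))$. We use the coordinate $\tau=(1-x_3)/2\in[0,1]$ on $S$, which is uniformly distributed under $\sigma$. Let $A=\{\tau<s\}$ with $s\le2n^{-1/2}$.

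(a) Suppose that $K$ satisfies \eqref{kb} on $A\times A^c$. A random pair at distance $d$ lies in $A\times A^c$ with probability at most $Cn^{-1/4}d$. So \eqref{kest} gives $\cF[K^{A,A^c}]=O(\mathcal R_n)$.

(b) Let $J\in[\frac12,2]$, and let $\Phi$ preserve the longitude and send $\tau$ to $J\tau$ on $A$. Explicitly, with $x'=(x_1,x_2)$,
\[
\Phi(x)=\Big(x'\sqrt{J(1-J\tau)/(1-\tau)},\ 1-2J\tau\Big).
\]
Hence $\Phi-\sqrt J\,\mathrm{id}$ has Lipschitz constant $O(n^{-1/4})$ on $A$. So $K_\Phi-J^{-1/2}K_0$ satisfies \eqref{kb} on $A\times A$ with $m=Cn^{-1/4}$, and the integral in \eqref{kest} is at most $Cn^{-1/4}s/\delta\le Cn^{-1/4}$. Moreover $K_0^{A,A}=K_0^{A,S}-K_0^{A,A^c}$, and $\cF[K_0^{A,S}]=s\cF[K_0]$. Using (a), we conclude that
\[
\cF[K_\Phi^{A,A}]=sJ^{-1/2}\cF[K_0]+O(\mathcal R_n).
\]

(c) Let $\Psi=\mathrm{id}+u$ be a Lipschitz map of $S$ to itself, with $\|\nabla u\|_\infty\le\frac14$ and $\|u\|_2^2+\|\nabla u\|_2^2\le Cn^{-3/4}$. Write
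\[
K_\Psi=K_0+K_1+K_2,\qquad K_1=\nabla F(x-y)\cdot(u(x)-u(y)).
\]
Given $x$, the mean of $x-y$ over the points $y$ at distance $d$ is $\frac12d^2x$. Also $x\cdot u(x)=-\frac12|u(x)|^2$. Hence the average of $K_1$ over pairs at distance $d$ is $\|u\|_2^2/(2d)$, and $\cF[K_1]=\frac12\|u\|_2^2\cF[K_0]=O(n^{3/4})$. By Taylor's formula, $K_2$ satisfies \eqref{kb} with
\[
m=C\big(|\nabla u(x)|^2+|\nabla u(y)|^2+d^{-2}|u(x)-u(y)|^2\big).
\]
Integrating along geodesics shows that the average of $m$ over pairs at distance $d$ is at most $C\|\nabla u\|_2^2$. So the integral in \eqref{kest} is at most $Cn^{-3/4}/\delta=Cn^{-1/4}$, and
\[
\cF[K_\Psi]=\cF[K_0]+O(\mathcal R_n).
\]

\emph{Step 3: the competitor.} Let $\alpha=k/n$ and $s=n^{-1/2}$, so that $\alpha^2/s\le4n^{-3/4}$. Put
\[
A=\{\tau<s\},\qquad A'=\{\tau<s+\alpha\},\qquad J=\frac{s+\alpha}{s(1+\alpha)}.
\]
Define two maps preserving the longitude. The map $\Psi$ sends $\tau$ to $J\tau$ on $A$ and to $(\tau+\alpha)/(1+\alpha)$ on $A^c$. The map $\Phi$ sends $\tau$ to $\tau/(1+\alpha)$ on $A'$. On $A^c$, the horizontal component of $\Psi(x)$ is $x'\sqrt{1+\alpha/\tau}/(1+\alpha)$. Together with the formula in (b), this shows that $u=\Psi-\mathrm{id}$ satisfies $|\nabla u|\le C|\alpha|/\max\{\tau,s\}$. As $u$ vanishes at the poles, $\|u\|_2^2+\|\nabla u\|_2^2\le C\alpha^2/s$, and (c) applies.

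Let $\{\zeta_i'\}$ be an independent copy of $\{\zeta_i\}$, and set
\[
Y=\{\Psi(\zeta_i):\zeta_i\in A^c\}\cup\{\Phi(\zeta_i'):\zeta_i'\in A'\}.
\]
The sets $\Psi(A^c)$ and $\Phi(A')$ partition $S$, and both maps multiply area by $1/(1+\alpha)$ there. So the mean density of $Y$ is $(n+k)\sigma$. By independence and $\iint K_0\,d\sigma\,d\sigma=1$,
\[
2\,\EE V(Y)=(n+k)^2+\cF[K_\Psi^{A^c,A^c}]+\cF[K_\Phi^{A',A'}].
\]
We have $\cF[K_\Psi^{A^c,A^c}]=\cF[K_\Psi]-\cF[K_\Psi^{A,A}]-2\cF[K_\Psi^{A,A^c}]$. By (a)--(c), the two $\cF$ terms in the display add up to
\[
\big(1-sJ^{-1/2}+(s+\alpha)\sqrt{1+\alpha}\big)\cF[K_0]+O(\mathcal R_n).
\]
The coefficient equals $1+\frac32\alpha+O(\alpha^2/s)$. Therefore
\begin{equation}\label{EV}
\EE V(Y)=\tfrac12(n+k)^2-(1+\tfrac32\alpha)w_n+O(\mathcal R_n).
\end{equation}

The number $n'=\#Y\le2n$ has mean $n+k$. Except on an event of probability $O(na)$, the number of points $\zeta_i$ in $A$ equals $ns+\int_Ag^Q\,d\sigma$. By the divergence theorem, $\EE|\int_Ag^Q\,d\sigma|\le Cn^{-1/4}\|\nabla\psi\|_2$. The same holds for $A'$, so $\EE|n'-n-k|\le Cn^{1/4}\log n$. Jensen's inequality and \eqref{wlip} now give
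\[
\EE V(Y)\ge\EE T_{n'}=\tfrac12\EE(n')^2-\EE w_{n'}\ge\tfrac12(n+k)^2-w_{n+k}-C\mathcal R_n.
\]
Comparing with \eqref{EV} proves \eqref{goal}.
\end{proof}

\section{Case of large drops}\label{s:many}

Throughout this section $\gamma\ge\gamma_*$, the constants $c,C>0$ depend only on $\gamma_*$, the radius $R$ is sufficiently large depending on $\gamma_*$, and $L=\log R$.

\subsection{Localizing the minimizers}

The theorem of Fusco and Julin \cite[Theorem 1.1]{fj} states that every set of finite perimeter with $|\Om|=\omega R^3$ can be translated so that
\begin{equation}\label{FJ}
\frac{|\Om\triangle B_R|^2}{R^4}+\int_{\partial^*\Om}(1-\nu\cdot\hat x)\,d\cH^2\le C\big(P(\Om)-4\pi R^2\big).
\end{equation}
We always use this translation. The tangential part $\nu_T=\nu-(\nu\cdot\hat x)\hat x$ satisfies $|\nu_T|^2\le2(1-\nu\cdot\hat x)$. The next lemma does not use minimality.

\begin{lemma}\label{l:ann}
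Let $|\Om|=\omega R^3$ and $P(\Om)\le4\pi R^2+D$, with $R^{-1}\le D\le R^{7/4}$. Then for $t_1=C\sqrt DL$,
\[
|\Om\setminus B_{R+t_1}|+|B_{R-t_1}\setminus\Om|\le CD^{3/2}.
\]
\end{lemma}

\begin{proof}
For $r>R$, let $H_r=\Om\setminus B_r$, $\Sigma_r=\partial^*\Om\setminus B_r$ and $J_r=(r,\infty)$. For $R/2<r<R$, let $H_r=B_r\setminus\Om$, $\Sigma_r=\partial^*\Om\cap B_r$ and $J_r=(R/2,r)$. Put $m(r)=\cH^2((\Om\triangle B_R)\cap\partial B_r)$. For a.e.\ $r$ we have $P(H_r)=\cH^2(\Sigma_r)+m(r)$, and the divergence theorem gives
\begin{equation}\label{flux}
\int_{\Sigma_r}\nu\cdot\hat x\,d\cH^2=m(r)\pm\int_{H_r}\frac2{|x|}\,dx,
\end{equation}
with the plus sign for $r>R$. In that case the last integral is at most $2|H_r|/R\le\frac12P(H_r)$, since $|H_r|=o(R^3)$ by \eqref{FJ}. In both cases, \eqref{FJ} and \eqref{flux} give
\begin{equation}\label{PH}
P(H_r)\le CD+4m(r).
\end{equation}
They also give $m(s)\le\cH^2(\Sigma_s)+C|H_s|^{2/3}\le CP(H_r)$ for a.e.\ $s\in J_r$.

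Since $\int m\,dr\le CR^2\sqrt D$, on either side of $R$ we can choose $r_0$ with $|r_0-R|\le C\sqrt D$ such that $m(r_0)/R^2$ is as small a constant as we wish. Then $m(s)\le2\pi s^2$ a.e.\ on $J_{r_0}$. Let $G(r)=\int_{J_r}\sqrt{m(s)}\,ds$. The isoperimetric inequality on spheres, the coarea formula, \eqref{FJ} and \eqref{PH} give, for a.e.\ $r\in J_{r_0}$,
\[
G(r)\le C\int_{\Sigma_r}|\nu_T|\,d\cH^2\le C\sqrt{DP(H_r)}\le C_0D+C_0\sqrt D\,|G'(r)|.
\]
Also $G(r_0)\le CR^2$. As $r$ moves away from $R$, the function $G$ decreases, and Gronwall's inequality gives $G(r)\le C_0D+CR^2e^{-|r-r_0|/(C_0\sqrt D)}$. Thus $G\le CD$ at distance $C\sqrt DL$ from $R$. Within a further distance $\sqrt D$ there is $r$ with $m(r)\le CD$. There $|H_r|\le CD^{3/2}$, by \eqref{PH} and the isoperimetric inequality.
\end{proof}

Until the end of section \ref{s:energy}, $(\Om,X)$ is a minimizer with volume $\omega R^3$ and $N\ge2$ charges. We set
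\[
D=\max\{P(\Om)-4\pi R^2,\ R^{-1}\},\qquad\theta=\gamma N/R.
\]
By \eqref{ray}, $N\le CR^{3/2}$. So a minimizer of $T_N$, scaled by $R-1$, is $2$-separated, and together with $B_R$ it forms a configuration. Hence
\begin{equation}\label{ball}
I(R,N)\le4\pi R^2+\frac{\gamma T_N}{R-1}.
\end{equation}
By \eqref{evap} and \eqref{ball}, $P(\Om)-4\pi R^2\le\min\{4\pi N,\theta N\}$. Therefore
\begin{equation}\label{apriori}
D\le CR^{3/2},\qquad\sqrt D/\theta\le C\sqrt R.
\end{equation}

\begin{lemma}\label{l:loc}
We have $\theta\le64\pi$, $D\le CL^2$, and $B_{R-t}\subset\Om\subset B_{R+t}$ with $t=C\sqrt DL$.
\end{lemma}

\begin{proof}
Let $v(r)=|\Om\setminus B_r|$, $\beta(r)=|\cB\setminus B_r|$ and $r_1=R+t_1$, so that $v(r_1)\le CD^{3/2}$.

\emph{Step 1: two inequalities.} For a.e.\ $r\ge r_1$, we have $P(\Om\cap B_r)\le P(\Om)-2v'-cv^{2/3}$. Compare $(\Om,X)$ with $((\Om\cap B_r)\cup\cB,X)$, dilated to the correct volume. Lemma \ref{l:op} gives $cv^{2/3}\le-2v'+3\beta+Cv/R$. Since $v^{1/3}=o(R)$,
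\begin{equation}\label{ode}
v^{2/3}\le C_1(-v'+\beta)\qquad\text{a.e.\ on }(r_1,\infty).
\end{equation}

Next let $r\ge r_1$ and $s>0$, with $r'=r+2$ and $r'+s\le3R$. The map $\Phi(x)=(|x|-r')_+\hat x$ is $1$-Lipschitz. If $|x|\ge r'+s$, then for every $y$
\[
|\Phi(x)-\Phi(y)|\ge\frac s{4(r'+s)}|x-y|.
\]
Indeed, if $|y|\le r'+s/2$, the left-hand side is at least $(|x|-r')/2$, while $|x-y|\le2|x|$. Otherwise, use $r'|\hat x-\hat y|\le r'|x-y|/(r'+s/2)$.

Apply Lemma \ref{l:cut} to $f=p\cdot\Phi$ and average over $p\in S$. Only the balls with $|x_i|>r+1$ contribute to the right-hand side, which is thus at most $8v(r)$. The left-hand side is at least $c\theta s$ times the number of charges with $|x_i|\ge r'+s$. Consequently
\begin{equation}\label{beta}
\beta(r+3+s)\le\frac{Cv(r)}{\theta s}.
\end{equation}

\emph{Step 2: the outer bound.} Suppose that $r_1\le r\le2R$ and $v(r)>1$. Take $s=C_2v(r)^{1/3}/\theta$ in \eqref{beta}, with $C_2$ large. Then $C_1\beta\le\frac18v(r)^{2/3}$ beyond $r+3+s$. By \eqref{ode}, $v$ falls to $v(r)/8$ within a further distance $8C_1v(r)^{1/3}$. Starting at $r_1$ and iterating, we reach a radius $r_2$ with
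\[
v(r_2)\le\min\{1,CD^{3/2}\},\qquad r_2\le r_1+C\sqrt D(1+1/\theta).
\]
By \eqref{apriori}, all the radii involved are $R+o(R)$. If $D\le c_0$, for a small constant $c_0$, we can take $r_2=r_1$.

A unit ball protruding from $B_{r_2}$ by $h$ contains a ball of diameter $\min\{h,2\}$ outside $B_{r_2}$. Hence $h\le Cv(r_2)^{1/3}$, and $\beta$ vanishes beyond $r_2+C\sqrt D$. By \eqref{ode}, $v$ vanishes within a further distance $C\sqrt D$. Thus $\Om\subset B_{R+t_0}$, where $t_0=C\sqrt DL$ if $D\le c_0$, and $t_0=C\sqrt D(L+1/\theta)$ otherwise.

In particular $X\subset B_{2R}$. So $\gamma N(N-1)/(8R)\le\gamma V(X)\le4\pi N$ by \eqref{evap}, which gives $\theta\le64\pi$ and $N\le CR$. If $D>c_0$, then \eqref{ball} and $V(X)\ge T_N/(R+t_0)$ give
\[
D\le\gamma T_N\Big(\frac1{R-1}-\frac1{R+t_0}\Big)\le C\theta^2(1+t_0).
\]
It follows that $t_0\le CL\sqrt{1+t_0}$. Hence $t_0\le CL^2$ and $c_0<D\le C\theta^2L^2$. In both cases we conclude that $D\le CL^2$ and $t_0\le C\sqrt DL$.

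\emph{Step 3: the inner bound.} For $r\le R-t_1$, let $\bar v(r)=|B_r\setminus\Om|\le CD^{3/2}$ and $\Om'=\Om\cup B_r$. For a.e.\ $r$, we have $P(\Om')\le P(\Om)+2\bar v'-c\bar v^{2/3}$. To restore the volume without moving the charges, consider $\Om_\lambda=\lambda\Om'\cup\cB$ for $\lambda\le1$. Since $\lambda\Om'\supset B_\lambda(\lambda x_i)$,
\[
|\cB\setminus\lambda\Om'|\le4\pi N(1+2R)(1-\lambda)\le CR^2(1-\lambda).
\]
Hence $|\Om_\lambda|\le|\Om'|-(1-\lambda)R^3$. By continuity, $|\Om_\lambda|=\omega R^3$ for some $\lambda$ with $1-\lambda\le\bar v/R^3$. By Lemma \ref{l:op}(i), $P(\Om_\lambda)\le P(\Om')+C\bar v/R$. Minimality now gives $\bar v^{2/3}\le C\bar v'$, so $\bar v$ vanishes at $R-t_1-C\sqrt D$.
\end{proof}

\subsection{The energy of minimizers}\label{s:energy}

We keep $t=C\sqrt DL\le CL^2$ from Lemma \ref{l:loc}. Since $N\le CR$, we have $1+t=o(R/\sqrt N)$. Write
\[
\rho=R-1-t,\qquad x_i=r_i\xi_i,\qquad r_i=|x_i|=R-1+h_i,\qquad U_i=U_{X\setminus\{x_i\}}(x_i).
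\]

\begin{lemma}\label{l:charges}
We have $|h_i|\le t$, $U_i\le N/\rho$, and $|x_i-x_j|\ge R/(4\sqrt N)$ for $i\ne j$. The points $\xi_i$ satisfy the assumptions of Lemma \ref{l:H} with $A\le C$. Moreover,
\begin{equation}\label{proj}
\frac{\gamma T_N}{R-1}-\gamma V(X)\le\frac CR\Big(\sum_ih_i\Big)_++\frac{C(t+t^2)}{\sqrt R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ minimize $U_{X\setminus\{x_i\}}$ over $\overline B_\rho$. Then $B_1(y)\subset\Om$, and by Lemma \ref{l:pot} the point $y$ is at distance at least $2$ from the other charges. So $x_i$ may be moved to $y$, and minimality gives
\begin{equation}\label{Ui}
U_i\le\min_{\overline B_\rho}U_{X\setminus\{x_i\}}\le N/\rho.
\end{equation}
By Lemma \ref{l:pot} again, $r_i\ge\rho$. Since also $r_i\le\rho+2t$, the same lemma shows that $|x_i-x_j|\ge\rho/(3\sqrt N)\ge R/(4\sqrt N)$.

The identity $|x_i-x_j|^2=(r_i-r_j)^2+r_ir_j|\xi_i-\xi_j|^2$ now implies that $|\xi_i-\xi_j|\ge1/(5\sqrt N)$, and that
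\begin{equation}\label{pair}
\frac1{|\xi_i-\xi_j|}\le\frac{r_i+r_j}{2|x_i-x_j|}\Big(1+\frac{4t^2}{|x_i-x_j|^2}\Big)\le\frac{r_i+r_j}{2|x_i-x_j|}+\frac{Ct^2}{R^2|\xi_i-\xi_j|^3}.
\end{equation}
By \eqref{sums} and \eqref{Ui}, the sum over $j\ne i$ is at most $N+C\sqrt N$. On the other hand, Lemma \ref{l:inc} gives
\begin{equation}\label{Vlow}
\sum_iU_i=2V(X)\ge\frac{2T_N}{R+t}\ge\frac{N^2-CN^{3/2}}\rho.
\end{equation}
For $\xi\in S$ we have $|\rho\xi-x_j|\ge\rho|\xi-\xi_j|$. Hence, by \eqref{Ui} and \eqref{Vlow},
\[
\sum_j|\xi-\xi_j|^{-1}\ge\rho U_X(\rho\xi)\ge\rho\max_iU_i\ge N-C\sqrt N.
\]
This verifies the assumptions of Lemma \ref{l:H}.

Finally, summing \eqref{pair} over all pairs gives
\[
T_N\le(R-1)V(X)+\frac12\sum_ih_iU_i+\frac{Ct^2N^{5/2}}{R^2}.
\]
By \eqref{Ui} and \eqref{Vlow}, $\sum_ih_iU_i\le\frac N\rho\sum_ih_i+CtN^{3/2}/R$. Multiplying by $\gamma/(R-1)$ and using $\gamma N\le CR$ and $N\le CR$, we obtain \eqref{proj}.
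\end{proof}

The trivial bound on $\sum_ih_i$ is $Nt$. The volume constraint and the even distribution of the charges improve it substantially.

\begin{lemma}\label{l:height}
We have $\sum_ih_i\le CL\sqrt{RD}$.
\end{lemma}

\begin{proof}
Let $b^2=L\sqrt{D/R}$, so that $R^{-1}\le b^2=o(1)$. Define $g_i$, $g$, $\psi$ by \eqref{psi} with $a=b/R$. By Lemma \ref{l:H}, $\|\nabla\psi\|_2\le CL\sqrt R$ and $\|\nabla\psi\|_\infty\le CR/b$. Consider the height function
\[
u(\xi)=\frac1{R^2}\int_0^\infty\big(\chi_\Om-\chi_{B_R}\big)(r\xi)\,r^2\,dr,\qquad\xi\in S.
\]
It satisfies $\int u\,d\sigma=0$ and $|u|\le Ct$.

The vector field $R^{-2}|x|\nabla\psi(\hat x)$ is orthogonal to $\hat x$ and has divergence $R^{-2}g(\hat x)$. By the divergence theorem and \eqref{FJ},
\[
\sum_i\int g_iu\,d\sigma=\int gu\,d\sigma\le\frac CR\int_{\partial^*\Om}|\nabla\psi(\hat x)||\nu_T|\,d\cH^2\le\frac{C\sqrt D}R\Big(\int_{\partial^*\Om}|\nabla\psi(\hat x)|^2\,d\cH^2\Big)^{1/2}.
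\]
In the last integral write $1=\nu\cdot\hat x+(1-\nu\cdot\hat x)$. Applying the divergence theorem to $|\nabla\psi(\hat x)|^2\hat x$, and using \eqref{FJ}, we bound it by $CR^2\|\nabla\psi\|_2^2+CD\|\nabla\psi\|_\infty^2$. Therefore
\begin{equation}\label{gu}
\sum_i\int g_iu\,d\sigma\le CL\sqrt{RD}+CD/b.
\end{equation}

Let $\mathcal N\subset S$ be the set of directions $\xi$ for which $r\mapsto\chi_\Om(r\xi)$ is not essentially nonincreasing. Slicing in polar coordinates gives
\[
4\pi\sigma(\mathcal N)\le\int_{\partial^*\Om}\frac{(\nu\cdot\hat x)_-}{|x|^2}\,d\cH^2\le\frac{CD}{R^2}.
\]
If $|\xi-\xi_i|\le b/R$, then $(R+h_i-2b^2)\xi\in B_1(x_i)$. Hence $u(\xi)\ge h_i-2b^2$ for a.e.\ such $\xi\notin\mathcal N$. The densities $g_i\le CR^2/b^2$ have disjoint supports, so
\[
\sum_ih_i\le\sum_i\int g_iu\,d\sigma+2Nb^2+CtD/b^2.
\]
The claim follows from \eqref{gu}, $N\le CR$, $t\le CL^2$ and the choice of $b$.
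\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shape}]
By \eqref{ball}, \eqref{proj}, Lemma \ref{l:height} and $t=C\sqrt DL$,
\[
P(\Om)-4\pi R^2\le\frac{\gamma T_N}{R-1}-\gamma V(X)\le CL\sqrt{D/R}+\frac D2.
\]
Hence $D\le CL^2/R$ and $t\le CL^2/\sqrt R$. Since $P(\Om)\ge4\pi R^2$, we also get
\begin{equation}\label{lower}
E(\Om,X)\ge4\pi R^2+\frac{\gamma T_N}{R-1}-\frac{CL^2}R.
\end{equation}
After rescaling, these estimates, \eqref{ball} and Lemmas \ref{l:loc} and \ref{l:charges} give all the assertions except the one on the Wasserstein distance. For that one, take $a=1/(20\sqrt N)$ in Lemma \ref{l:H}. For every $1$-Lipschitz $f$ we have $|\int fg\,d\sigma|\le\|\nabla\psi\|_2\le C\sqrt N\log N$, and each rescaled charge lies within distance $C/\sqrt N$ of every point in the support of its $g_i$.
\end{proof}

\subsection{Existence results}

\begin{proof}[Proof of Theorem \ref{t:crit}]
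Suppose first that a minimizer exists. Then $N\le CR$, $\gamma T_N\le CR^2$, and \eqref{lower} holds. Fix $1\le k\le N$, and take a configuration with $k$ charges and energy close to $e_k\le4\pi k$. By the isoperimetric inequality its volume is $O(R^{3/2})$. Put the remaining volume in a ball of radius $R'\in[R/2,R]$, carrying the other $N-k$ charges as in \eqref{ball}. The function $r\mapsto4\pi r^2+\gamma T_{N-k}/(r-1)$ is increasing on $[R/2,R]$. So \eqref{sub} gives
\[
I(R,N)\le4\pi R^2+\frac{\gamma T_{N-k}}{R-1}+e_k.
\]
Comparing with \eqref{lower} and using $e_k\ge4\pi$, we obtain $\Theta\le1+CL^2/R$.

Conversely, suppose that $\Theta\le1$ and that there is no minimizer. Then $\gamma(T_N-T_{N-1})\le4\pi R$. As $T_N-T_{N-1}\ge2T_N/N\ge(N-1)/2$, we have $N\le CR$, and \eqref{ball} holds. Theorem \ref{t:gen} provides a generalized minimizer with at least two components. Let them have volumes $\omega R_j^3$ and $N_j$ charges, with $R_1\ge R_2\ge\dots$ By \eqref{evap},
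\[
4\pi R^3/R_1\le\sum_j4\pi R_j^2\le5\pi R^2,
\]
so $R_1\ge\frac45R$. By \eqref{evap} for the first component, $P(\Om_1)\le5\pi R_1^2$.

For $j\ge2$, replace the $j$-th component by $N_j$ separate unit balls, and add the remaining volume to the first component by a dilation. Lemma \ref{l:op}(ii) gives
\[
4\pi R_j^2\le4\pi N_j+\frac{10\pi}3\frac{R_j^3}{R_1}\le4\pi N_j+\frac{10\pi}3R_j^2,
\]
that is, $R_j^2\le6N_j$. In particular $N_j\ge1$. Applying \eqref{ray} to this component, we get $N_j\le C$ and $R_j\le C$. Therefore $k=N-N_1\ge1$ and $R^2-R_1^2\le Ck/R$.

The energies of the components with $j\ge2$ add up to at least $e_k$. Apply \eqref{lower} to the first component, noting that it is trivially true if $N_1\le1$. This gives
\[
I(R,N)\ge4\pi R^2+\frac{\gamma T_{N-k}}{R-1}+e_k-\frac{C(k+L^2)}R.
\]
Since $e_k\ge\mu(\gamma_*)k$, comparison with \eqref{ball} yields $\Theta\ge1-CL^2/R$.
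\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The assertion on $\kappa$ is contained in Proposition \ref{p:thomson}. Since $N_*\ge\mu(\gamma_*)/\eps_0$, we may assume that $N_*$ is large. Since $N_*\eps=\mu/\gamma\le C$, we have $N_*\eps\log^2\eps\le C\log^2N_*$. Fix a large constant $C_3$ and let $x=N_*-C_3\log^2N_*$. By Theorem \ref{t:crit} and $e_k\ge\mu k$, a minimizer with $N\ge2$ charges exists whenever
\begin{equation}\label{suff}
T_N-T_{N-k}\le kx\qquad\text{for all }1\le k\le N.
\end{equation}
If $j\le N_*+\frac18\sqrt{N_*}$, then Lemma \ref{l:inc} gives $T_j-T_{j-1}\le N_*-\frac1{64}\sqrt{N_*}+C\le x$. This proves (i), the case $N=1$ being trivial.

We turn to (ii). By (i), $N_c\ge N_*$. By Proposition \ref{p:mu} there is $k_1\le C$ with $e_{k_1}=\mu k_1$, and by subadditivity $e_k=\mu k$ for every multiple $k$ of $k_1$. Choose such a multiple between $\frac12N_c^{3/8}$ and $N_c^{3/8}$. Theorem \ref{t:crit} gives $T_{N_c}-T_{N_c-k}\le k(N_*+C\log^2N_*)$. By \eqref{incr},
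\[
N_c-\tfrac32\kappa\sqrt{N_c}\le N_*+CN_c^{3/8}\log^3N_c.
\]
This implies that $N_c\le N_*+C\sqrt{N_*}$, and then the upper bound in (ii).

For the lower bound, let $N$ minimize $T_n-xn$ over all integers $n\ge0$. Then $x\le T_{N+1}-T_N\le N$. Moreover \eqref{suff} holds, so $N\le N_c$. For $k=\lfloor N^{3/8}\rfloor$, the minimality of $N$ and \eqref{incr} give
\[
x\le\frac{T_{N+k}-T_N}k\le N-\tfrac32\kappa\sqrt N+CN^{3/8}\log^3N.
\]
Hence $N_c\ge N\ge N_*+\frac32\kappa\sqrt{N_*}-CN_*^{3/8}\log^3N_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} L.~B\'etermin and E.~Sandier. Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere. {\em Constr. Approx.}, 47:39--74, 2018.

\bibitem{bkms} D.~Bilyk, L.~Kryvonos, R.~W. Matzke, and E.~Saff. Energy, polarization, and separation of greedy sequences for Riesz and Green kernels. Preprint: arXiv:2604.14326, 2026.

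\bibitem{cg} O.~Chodosh and M.~Gianocca. No compromise in the liquid drop model. Preprint: arXiv:2608.11517, 2026.

\bibitem{cmt} R.~Choksi, C.~B. Muratov, and I.~Topaloglu. An old problem resurfaces nonlocally: Gamow's liquid drops inspire today's research and applications. {\em Notices Amer. Math. Soc.}, 64:1275--1283, 2017.

\bibitem{dahlberg} B.~E.~J. Dahlberg. On the distribution of Fekete points. {\em Duke Math. J.}, 45:537--542, 1978.

\bibitem{fkn} R.~L. Frank, R.~Killip, and P.~T. Nam. Nonexistence of large nuclei in the liquid drop model. {\em Lett. Math. Phys.}, 106:1033--1036, 2016.

\bibitem{fj} N.~Fusco and V.~Julin. A strong form of the quantitative isoperimetric inequality. {\em Calc. Var. Partial Differential Equations}, 50:925--937, 2014.

\bibitem{gnr} M.~Goldman, M.~Novaga, and B.~Ruffini. Existence and stability for a non-local isoperimetric model of charged liquid drops. {\em Arch. Ration. Mech. Anal.}, 217:1--36, 2015.

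\bibitem{it} J.~V. Iribarne and B.~A. Thomson. On the evaporation of small ions from charged droplets. {\em J. Chem. Phys.}, 64:2287--2294, 1976.

\bibitem{ks} A.~B.~J. Kuijlaars and E.~B. Saff. Asymptotics for minimal discrete energy on the sphere. {\em Trans. Amer. Math. Soc.}, 350:523--538, 1998.

\bibitem{ls} T.~Lebl\'e and S.~Serfaty. Fluctuations of two dimensional Coulomb gases. {\em Geom. Funct. Anal.}, 28:443--508, 2018.

\bibitem{maggi} F.~Maggi. {\em Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{mn} C.~B. Muratov and M.~Novaga. On well-posedness of variational models of charged drops. {\em Proc. R. Soc. A}, 472:20150808, 2016.

\bibitem{mnz} C.~B. Muratov, M.~Novaga, and P.~Zaleski. A variational model of charged drops in dielectrically matched binary fluids: the effect of charge discreteness. {\em Arch. Ration. Mech. Anal.}, 248:76, 2024. arXiv:2303.05460.

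\bibitem{oai} OpenAI. Universal optimality of the triangular lattice. Preprint, github.com/openai/math, 2026.

\bibitem{ps} M.~Petrache and S.~Serfaty. Next order asymptotics and renormalized energy for Riesz interactions. {\em J. Inst. Math. Jussieu}, 16:501--569, 2017.

\bibitem{rayleigh} Lord Rayleigh. On the equilibrium of liquid conducting masses charged with electricity. {\em Phil. Mag.}, 14:184--186, 1882.

\bibitem{w1} G.~Wagner. On means of distances on the surface of a sphere (lower bounds). {\em Pacific J. Math.}, 144:389--398, 1990.

\bibitem{w2} G.~Wagner. On means of distances on the surface of a sphere. II (upper bounds). {\em Pacific J. Math.}, 154:381--395, 1992.

\end{thebibliography}

\end{document}
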